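\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\W{\mathcal W}
\def\Y{\mathcal Y}
\def\U{\mathcal U}
\def\HH{\mathcal H}
\def\db{\overline\partial_b}

\title[Boundary Hartogs theorems for curved discs]
{Real-analytic counterexamples to the strip problem and to boundary Hartogs theorems for curved discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a real-analytic generic submanifold of $\C^n$, for instance the plane $\C$ or the unit sphere of $\C^2$. Let $A$ be a compact real-analytic family of analytic discs attached to $\Gamma$, with any number of parameters. Under two conditions, which are automatic in these two cases, we approximate $A$ in every $\mathcal C^l$ norm by a real-analytic family along which some nowhere CR polynomial in $z,\overline z$ extends holomorphically. In particular, the strip problem has a negative answer even for real-analytic functions and real-analytic families of convex curves arbitrarily close to circles. This contradicts a published theorem.
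\end{abstract}
\maketitle

\section{Introduction}

Boundary cross theorems go back to Malgrange and Zerner. They say that a function which extends holomorphically from a real edge along two transversal families of discs is the boundary value of a holomorphic function of two variables. General versions are due to Airapetyan--Henkin \cite{ah} and Gonchar \cite{go}. Pflug and Nguy\^en \cite{pn} allow measurable edges and polar singularities.

The same local picture appears, after complexification, when a real-analytic family of plane curves crosses itself. Here one hopes for a stronger conclusion. Suppose that a function extends holomorphically inside each curve of a one-parameter family of Jordan curves, and that the closed interiors have no common point. Must it be holomorphic? This is the {\it strip problem}. The answer is yes for suitable rotation invariant families \cite{gl1}, families of circles \cite{ag,tu1,tu2} and translates of a symmetric curve \cite{gl2}. Tumanov's proof in \cite{tu1} rests on the theorem of Airapetyan--Henkin.

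In several variables one asks whether holomorphic extension along a family of discs attached to a manifold forces a function to be CR. Such boundary Hartogs theorems hold for various families of complex lines \cite{st,nr,as,gs,di} and of extremal discs \cite{btz}. For general discs, Agranovsky \cite{a1} (see also \cite{a2}) stated that a topological condition on the family suffices when all the data are real-analytic. This has stood as the solution of the strip problem in the real-analytic category, and the smooth case was expected to be similar.

We show that the opposite holds. Every compact family of Jordan curves, with any number of parameters, has arbitrarily small real-analytic perturbations along which a non-holomorphic polynomial extends. The same is true for discs attached to a large class of CR manifolds. So in these settings no condition that is stable under small perturbations, topological or otherwise, can guarantee a boundary Hartogs theorem. In particular, Theorem 1 of \cite{a1} is false as stated.

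Our function is a power $h^k$. The function $h$ extends along the perturbed discs with $k$ branch points, which travel with the discs and disappear when the power is taken. The tools are classical: Toeplitz operators, Faber polynomials, and the perturbation of discs through a Riemann--Hilbert problem, as in Forstneri\v c \cite{fo} and Globevnik \cite{gl3}. The idea of exchanging a moving singularity for many fixed ones comes from approximation by quadrature domains \cite{gu}.

\section{Background and statement of the main result}

Throughout, $E$ is the open unit disc of $\C$, and ``smooth'' means $\mathcal C^\infty$.

\subsection{Generic manifolds}
Let $0\le d<n$. Let $\rho$ be a real-analytic map from an open subset of $\C^n$ to $\R^d$ such that the matrix $\rho_z=(\partial\rho_i/\partial z_j)$ has rank $d$. Put
\[
\Gamma:=\{\rho=0\},\qquad \HH_z:=\ker\rho_z(z)\quad(z\in\Gamma).
\]
For $d=0$, $\Gamma$ is an open subset of $\C^n$. For a smooth function $f$, let $\db f(z)$ be the antilinear form $\xi\mapsto f_{\overline z}(z)\overline\xi$ on $\HH_z$. It depends only on $f|_\Gamma$, and $f$ is {\it CR} if $\db f=0$.

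\subsection{Families of discs}
Let $T$ be a compact real-analytic submanifold of some $\R^N$. It may have a boundary and may be disconnected. A {\it family of discs} is a smooth map $A:\overline E\times T\to\C^n$ such that every $A_t:=A(\cdot,t)$ is holomorphic and non-constant on $E$. It is {\it attached} to $\Gamma$ if
\[
X(A):=A(\partial E\times T)\subset\Gamma .
\]
A function $f$ {\it extends along $A$} if, for every $t$, the function $f\circ A_t|_{\partial E}$ extends continuously to $\overline E$ and holomorphically to $E$.

If $n=1$ and every $A_t$ is an embedding of $\overline E$, we speak of a {\it family of Jordan domains}. Let $\dim T=1$. Following \cite{a1}, such a family is {\it regular} if the critical set of $A|_{\partial E\times T}$ is a smooth curve which is mapped into the boundary of $X(A)$. The other rank conditions of \cite{a1} hold because $A_t'\neq0$.

\subsection{Two conditions}
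We consider attached families with the following properties.
\begin{itemize}
\item[(H1)] The bundle $\HH$ has a continuous section without zeros over $X(A)$.
\item[(H2)] Let $t\in T$ and let $\lambda:\partial E\to\R^d$ be a real-analytic row vector. If $\lambda\,\rho_z(A_t)$ extends holomorphically to $E$ with value $0$ at the origin, then $\lambda=0$.
\end{itemize}
Both are trivial for $d=0$. Condition (H2) holds whenever the discs have defect zero in the sense of Tumanov, that is, have no non-zero holomorphic lift to the conormal bundle.

\subsection{Statement of the main result}

\begin{main}
Let $A$ be a real-analytic family of discs attached to $\Gamma$ which satisfies {\rm(H1)} and {\rm(H2)}. Let $l\ge1$ and $\delta>0$. Then there are a real-analytic family of discs $\widetilde A:\overline E\times T\to\C^n$ attached to $\Gamma$ and a polynomial $f$ in $z,\overline z$ with the following properties:
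\begin{itemize}
\item[(i)] $\Vert\widetilde A-A\Vert_{\mathcal C^l(\overline E\times T)}<\delta$;
\item[(ii)] $f$ extends along $\widetilde A$;
\item[(iii)] $\db f\neq0$ on a dense open subset of a neighborhood of $X(\widetilde A)$ in $\Gamma$.
\end{itemize}
For $\Gamma=\C$ one can take $f=(P(z)+\epsilon\overline z)^k$, with $P$ a holomorphic polynomial and $\epsilon>0$.
\end{main}

\begin{cor}\label{plane}
Let $l\geq 2$ and $\delta>0$.
\begin{itemize}
\item[1)] Every family of Jordan domains is $\delta$-close in $\mathcal C^l$ to a real-analytic one along which a nowhere holomorphic polynomial extends.
\item[2)] There is a real-analytic function $\beta(\zeta,t)$ on $\overline E\times\R$, holomorphic in $\zeta$ and $2\pi$-periodic in $t$, with $\Vert\beta\Vert_{\mathcal C^l}<\delta$ and the following property. Some nowhere holomorphic, real-analytic, $2\pi$-periodic function on $\C$ extends holomorphically inside each of the curves
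\[
\{t+\zeta+\beta(\zeta,t):\ |\zeta|=1\},\qquad t\in\R .
\]
\item[3)] There is a regular real-analytic family of strictly convex domains $D_t$, $t\in\R/2\pi\Z$, with $\overline D_0\cap\overline D_\pi=\varnothing$, along which a nowhere holomorphic polynomial extends.
\end{itemize}
\end{cor}

For $\beta=0$ no function as in Part 2) exists, by \cite{tu1}. Theorem 1 of \cite{a1} asserts that a real-analytic function which extends along a regular real-analytic family with $\bigcap_t\overline D_t=\varnothing$ is holomorphic. Part 3) is a counterexample to it.

\begin{cor}\label{convex}
Let $D\subset\C^n$, $n\geq2$, be a bounded convex domain with real-analytic boundary, and let $A$ be a real-analytic family of discs attached to $\partial D$. Suppose that $n$ is even or that $X(A)\neq\partial D$. Then the conclusion of the Main Theorem holds. In particular, $f|_{\partial D}$ is not the boundary value of a holomorphic function.
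\end{cor}

For example, consider in the unit ball of $\C^2$ the sections by the complex lines tangent to a smaller concentric sphere:
\[
A_t(\zeta)=a\,t+\sqrt{1-a^2}\;\zeta\,(-\overline t_2,\overline t_1),\qquad |t|=1,\quad 0<a<1 .
\]
Every continuous function which extends along this family extends holomorphically to the ball \cite{nr}. By Corollary \ref{convex}, this fails for real-analytic families arbitrarily close to $A$. These families avoid the origin, and $t\mapsto\widetilde A_t(0)$ has degree one around it. So they are homologically non-trivial in the sense of \cite{a1}.

\section{Preparatory results}

In Sections 3 and 4 we keep the hypotheses of the Main Theorem and write $X:=X(A)$.

\subsection{Auxiliary results}
We use a special case of the h-principle for open ample relations (see \cite[Chapter 18]{em}).

\begin{thm}[Gromov]\label{gromov}
Let $V$ be a smooth manifold and $\mathcal R$ an open subset of the bundle of complex-valued $1$-forms on $V$. Suppose that, for every complex covector $\beta$ and real covector $\vartheta$ at the same point, each connected component of $\{c\in\C:\beta+c\vartheta\in\mathcal R\}$ has convex hull $\C$. If $\mathcal R$ has a continuous section, then there is a smooth $w:V\to\C$ with $dw\in\mathcal R$ everywhere.
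\end{thm}

\begin{lem}\label{w}
There is a polynomial $w$ in $z,\overline z$ such that $\db w\neq0$ on $X$.
\end{lem}

\begin{proof}
Extend the section in (H1) to a section $\xi^0$ without zeros on a neighborhood $V$ of $X$ in $\Gamma$. For a covector $\beta$ at $z\in V$, let $\beta''$ be the antilinear part of $\beta|_{\HH_z}$. Put $\mathcal R:=\{\beta''\neq0\}$. The form $\xi\mapsto\sum\xi^0_j\overline\xi_j$ is a section of $\mathcal R$. The set $\{c:\beta''+c\vartheta''\ne0\}$ is empty, or $\C$, or $\C$ minus a point. So Theorem \ref{gromov} gives a smooth function with $\db w\neq 0$ on $V$. Approximate it near $X$ by a polynomial in the $\mathcal C^1$ norm.
\end{proof}

Theorem \ref{gromov} is not needed in the two basic cases. For $\Gamma=\C$ we take $w=\overline z$. For the unit sphere of $\C^2$ one can take the polynomial $w=z_2\overline z_1\overline z_2^2+iz_1\overline z_2\overline z_1^2$ of Ahern and Rudin \cite{ar}.

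\begin{lem}\label{P}
For every $\sigma\in(0,1)$ there is a holomorphic polynomial $P$ such that, for every $t\in T$, the function $P\circ A_t$ is not identically zero and has a zero in $\{|\zeta|<\sigma\}$.
\end{lem}

\begin{proof}
Fix $m\geq1$ with $2(m+1)>\dim T$, and let $\mathcal P$ be the space of holomorphic polynomials of degree at most $m$. Given $t_0$, choose $\zeta_0,\dots,\zeta_m\in E$ with distinct images under $A_{t_0}$. For $t$ near $t_0$ the map $p\mapsto(p(A_t(\zeta_j)))_j$ sends $\mathcal P$ onto $\C^{m+1}$. So the pairs $(t,p)$ for which it vanishes form a manifold of dimension less than $\dim_\R\mathcal P$. Hence almost every $p\in\mathcal P$ satisfies $p\circ A_t\not\equiv0$ for all $t\in T$.

Given $t_0$, take such a $p$ close to an affine function which vanishes at $A_{t_0}(0)$ but not on the whole disc. By Rouch\'e's theorem, $p\circ A_t$ has a zero in $\{|\zeta|<\sigma\}$ for all $t$ near $t_0$. Cover $T$ by finitely many such neighborhoods and multiply the corresponding polynomials.
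\end{proof}

The next lemma produces real-analytic solutions from smooth approximate ones.

\begin{lem}\label{ift}
Let $\mathcal X,\mathcal Z$ be real Banach spaces, $x:T\to\mathcal X$ a smooth map and $l\geq1$. Let $\Phi,\Phi_1,\Phi_2,\dots$ be real-analytic maps from a neighborhood of $x(T)$ to $\mathcal Z$. Suppose that:
\begin{itemize}
\item[$\bullet$] the derivatives of $\Phi$ of order at most $l+2$ are bounded, and those of $\Phi_k$ converge to them uniformly;
\item[$\bullet$] for every $t$, $\Phi(x(t))=0$ and $d\Phi(x(t))$ has a bounded right inverse.
\end{itemize}
Then for large $k$ there are real-analytic maps $x_k:T\to\mathcal X$ with $\Phi_k\circ x_k=0$, and $x_k\to x$ in $\mathcal C^l$.
\end{lem}

\begin{proof}
If $B_0$ is a right inverse at $t_0$, then $B_0(d\Phi(x(t))B_0)^{-1}$ is one for $t$ near $t_0$. A partition of unity gives a smooth family of right inverses $B(t)$.

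Choose polynomial maps $\hat x_k$ and $B_k$ on $\R^N$ which converge to $x$ and $B$ in $\mathcal C^{l+1}(T)$. To obtain them, extend $x$ and $B$ with compact support, convolve with a Gaussian and truncate the Taylor series. For small $\kappa>0$ the maps
\[
\Theta_k(t,y):=\Phi_k\big(\hat x_k(t)+B_k(t)y\big)
\]
converge in $\mathcal C^{l+1}(T\times\{\Vert y\Vert\le\kappa\})$ to $\Theta(t,y):=\Phi(x(t)+B(t)y)$. We have $\Theta(t,0)=0$ and $\partial_y\Theta(t,0)=I$.

Shrink $\kappa$ so that $\Vert\partial_y\Theta-I\Vert\le\frac14$. For large $k$, the map $y\mapsto y-\Theta_k(t,y)$ is then a contraction of the ball of radius $\kappa$. Its fixed point $y_k(t)$ tends to $0$ uniformly, and it is real-analytic in $t$ by the analytic implicit function theorem. Differentiating $\Theta_k(t,y_k(t))=0$ shows that the derivatives of $y_k$ up to order $l$ converge uniformly to those of the solution $y=0$ of $\Theta=0$. Put $x_k:=\hat x_k+B_ky_k$.
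\end{proof}

\subsection{Function spaces}\label{spaces}
For a Laurent series $u=\sum u_j\zeta^j$ put
\[
u^*:=\sum\overline{u_j}\,\zeta^{-j},\qquad \Pi u:=\sum_{j<0}u_j\zeta^j .
\]
On $\partial E$ we have $u^*=\overline u$. A real-analytic function $g$ near $X$ can be written as $g(z,\overline z)$, with $g(\cdot,\cdot)$ holomorphic. For a disc $a$ we put $g[a]:=g(a,a^*)$, which equals $g\circ a$ on $\partial E$.

Fix $w$ as in Lemma \ref{w}. Near $X$, let $C:=\overline{\rho_z}^{\,\top}(\rho_z\overline{\rho_z}^{\,\top})^{-1}$. Let $\pi$ be the orthogonal projection of the vector $w_{\overline z}$ onto $\ker\rho_z$. It does not vanish, and we put $\tau:=\pi/|\pi|^2$. Both $C$ and $\tau$ are real-analytic, and
\begin{equation}\label{frame}
\rho_zC=I_d,\qquad \rho_z\tau=0,\qquad w_{\overline z}\,\overline\tau=1 .
\end{equation}

By compactness there is $r_0\in(0,1)$ such that all the $A_t$ are holomorphic near $\{|\zeta|\le1/r_0\}$, smoothly in $t$, and $(A_t,A_t^*)$ maps $\{r_0\le|\zeta|\le1/r_0\}$ into the domain of the holomorphic extensions of $\rho$, $C$ and $\tau$. Fix $r$, $R$ and $\eta\in(0,1)$ with
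\begin{equation}\label{constants}
r_0<r<\frac1R<1,\qquad \theta:=rR\,\frac{1+\eta}{1-\eta}<1 .
\end{equation}

We use the submultiplicative norms
\[
\Vert u\Vert:=\sum|u_j|R^{|j|},\qquad |u|_s:=\sum|u_j|s^j\quad(s>0).
\]
Let $\W$ be the Banach algebra of series with $\Vert u\Vert<\infty$, and put
\[
\W^+:=\{u\in\W:\Pi u=0\},\quad \W^-:=\Pi\W,\quad \W_\R:=\{u\in\W:u^*=u\}.
\]
The elements of $\W^+$ are holomorphic on $\{|\zeta|<R\}$. For $a\in\W$,
\begin{equation}\label{hankel}
\text{the operator }\ \W^+\ni v\mapsto\Pi(av)\in\W^-\ \text{ is compact.}
\end{equation}
Indeed, its norm is at most $\Vert a\Vert$, and it has finite rank if $a$ is a Laurent polynomial.

Let $\Y_s$ be the Banach space of series with only negative powers and $|u|_s<\infty$. If $u$ has no positive powers and $s\le r$, then $\Vert u\Vert\le|u|_r\le|u|_s$. In particular $\Y_s\subset\Y_r\subset\W^-$. Finally, let
\[
\U:=\{G\in\Y_r:\ |\zeta G-1|_r<\eta\}.
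\]
This is an open ball of $\Y_r$ with center $1/\zeta$. For $G\in\U$, the series $1/G=\zeta(\zeta G)^{-1}$ belongs to $\W$ and has no powers higher than the first.

\subsection{Two techniques}
The first technique writes $h$, along every disc, as a holomorphic function divided by an element of $\U$. This is a linear condition on the denominator, so local solutions can be glued.

\begin{prop}\label{denominators}
There are a holomorphic polynomial $P$, a number $\epsilon>0$ and a smooth map $T\ni t\mapsto G_t\in\U$ such that $h:=P+\epsilon w$ satisfies
\[
h[A_t]\neq0\ \text{ in }\W,\qquad \Pi\big(h[A_t]\,G_t\big)=0\qquad(t\in T).
\]
\end{prop}

\begin{proof}
Choose $\sigma\in(0,r_0)$ with $\sigma/(r-\sigma)<\eta$, and take $P$ from Lemma \ref{P}. Fix $t_0\in T$. Let $\alpha$ be a zero of $p:=P\circ A_{t_0}$ with $|\alpha|<\sigma$, and choose $s\in(r_0,r)$ such that $p$ has no zeros on $\{|\zeta|=s\}$. The Toeplitz operators
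\[
L_{t,\epsilon}:\Y_s\to\Y_s,\qquad L_{t,\epsilon}G:=\Pi\big((P+\epsilon w)[A_t]\,G\big),
\]
depend smoothly on $(t,\epsilon)$.

Put $By:=\Pi(y/p)$, where $1/p$ is expanded on $\{|\zeta|=s\}$. Since $p$ has no negative powers, $\Pi(p\,By)=y$. Thus $B$ is a right inverse of $L_{t_0,0}$. The function $G^0:=1/(\zeta-\alpha)$ lies in the kernel of $L_{t_0,0}$. It also lies in $\U$, because $|\zeta G^0-1|_r=|\alpha|/(r-|\alpha|)$. Hence, for $(t,\epsilon)$ near $(t_0,0)$,
\[
G_{t,\epsilon}:=G^0-B(L_{t,\epsilon}B)^{-1}L_{t,\epsilon}G^0
\]
is smooth in $t$, belongs to $\U$, and satisfies $\Pi((P+\epsilon w)[A_t]\,G_{t,\epsilon})=0$. This identity concerns Laurent coefficients only and does not involve $s$.

Cover $T$ by finitely many of these neighborhoods, and fix an $\epsilon>0$ small enough for all of them. Since $\min_t\Vert P\circ A_t\Vert>0$, we may also assume that $h[A_t]\neq0$ for all $t$. Glue the local solutions by a partition of unity on $T$. The result has values in $\U$ because $\U$ is convex.
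\end{proof}

The second technique changes any $G\in\U$ very slightly so that $G^{-k}$ becomes a polynomial, namely a Faber polynomial.

\begin{prop}\label{faber}
There are holomorphic maps $\Lambda_k:\U\to\W$, $k\geq1$, with the following properties:
\begin{itemize}
\item[1)] for each $G\in\U$ there is a polynomial $q$ in $\zeta$ with $q\,\Lambda_k(G)^k=1$;
\item[2)] $\sup_{G\in\U}\Vert\Lambda_k(G)-G\Vert\to0$ as $k\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
For $G\in\U$ we have $|1/G|_r\le r/(1-\eta)$ and $\Vert G\Vert\le R(1+\eta)$. Put
\[
e:=\Pi(G^{-k}),\qquad q:=G^{-k}-e .
\]
Then $q$ is a polynomial of degree $k$. By \eqref{constants},
\[
\Vert eG^k\Vert\le|e|_r\,\Vert G\Vert^k\le\theta^k<1 .
\]
Define $\Lambda_k(G):=G\,(1-eG^k)^{-1/k}$ by the binomial series. It depends holomorphically on $G$. Since $qG^k=1-eG^k$, Part 1) holds. The coefficients of the series lie in $[0,1]$, so
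\[
\Vert\Lambda_k(G)-G\Vert\le R(1+\eta)\,\frac{\theta^k}{1-\theta}.
\]
This proves Part 2).
\end{proof}

\section{Deformations of the discs}

We keep $h$ and $G_t$ from Proposition \ref{denominators}. Consider the real Banach spaces
\[
\mathcal X:=(\W^+)^n\times\Y_r,\qquad \mathcal Z:=(\W_\R)^d\times\W^-,
\]
the smooth map $x(t):=(A_t,G_t)$, and
\[
\Phi(a,G):=\big(\rho[a],\ \Pi(h[a]\,G)\big).
\]

The map $\Phi$ is real-analytic near $x(T)$. Its second component is polynomial. For the first, expand $\rho[A_t+\psi]$ in powers of $(\psi,\psi^*)$. By Cauchy's estimates on $\{r_0\le|\zeta|\le1/r_0\}$, the coefficients of order $j$ have norm at most $c^{j+1}$ in $\W$, with $c$ independent of $t$. So the series converges for small $\Vert\psi\Vert$. It follows also that the derivatives of $\Phi$ of each order are bounded on a fixed neighborhood of $x(T)$. By construction, $\Phi(x(t))=0$.

\begin{prop}\label{onto}
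For every $t\in T$, the operator $d\Phi(x(t))$ has a bounded right inverse.
\end{prop}

\begin{proof}
Fix $t$ and put $G:=G_t$. We write $\rho_z,h,h_z,h_{\overline z},C,\tau$ for $\rho_z[A_t],h[A_t]$, and so on. The identities \eqref{frame} hold in $\W$, and $h_{\overline z}\tau^*=\epsilon$. The differential $L:=d\Phi(x(t))$ is
\[
L(\psi,\gamma)=\Big(\rho_z\psi+(\rho_z\psi)^*,\ \ \Pi\big(G(h_z\psi+h_{\overline z}\psi^*)\big)+\Pi(h\gamma)\Big).
\]

We first construct a right inverse modulo compact operators. Let $(b,y)\in\mathcal Z$. Put $b_+:=\frac12b_0+\sum_{j>0}b_j\zeta^j$, so that $b=b_++b_+^*$. Define
\[
y':=y-\Pi\big(Gh_{\overline z}C^*b_+^*\big),\qquad
v:=\Big(\frac{y'}{\epsilon G}\Big)^*,\qquad
\psi:=(I-\Pi)(Cb_++\tau v).
\]
The series $y'/G$ has no positive powers, so $v\in\W^+$. Write $\equiv$ for equality up to a compact operator applied to $(b,y)$. By \eqref{hankel}, $\psi\equiv Cb_++\tau v$ and $\Pi(Gh_z\psi)\equiv0$. Hence, by \eqref{frame},
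\begin{align*}
\rho_z\psi+(\rho_z\psi)^*&\equiv b_++b_+^*=b,\\
\Pi\big(G(h_z\psi+h_{\overline z}\psi^*)\big)&\equiv\Pi\big(Gh_{\overline z}C^*b_+^*\big)+\Pi(\epsilon Gv^*)=y .
\end{align*}
So the bounded operator $B_0(b,y):=(\psi,0)$ satisfies $LB_0=I+K$ with $K$ compact. The range of $I+K$ is closed and of finite codimension, and $L$ has a bounded right inverse on it. The range of $L$ is therefore closed, and it suffices to prove that it is dense.

The series $F:=hG$ belongs to $\W^+$ and is not zero. Let $F_\nu$ be its first non-zero coefficient. For $j\geq1$ and $c\in\C$, the series $\gamma:=c\,G\zeta^{-\nu-j}$ belongs to $\Y_r$, and
\[
\Pi(h\gamma)=cF_\nu\zeta^{-j}+\big(\text{a combination of }\zeta^{-j+1},\dots,\zeta^{-1}\big).
\]
By induction on $j$, the range of $L$ contains $(0,c\zeta^{-j})$ for all $j$ and $c$. Being closed, it contains $\{0\}\times\W^-$. For $d=0$ this finishes the proof.

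Let $d>0$, and consider a continuous real functional which annihilates the range. It depends only on $b\in(\W_\R)^d$. So it has the form $b\mapsto(\lambda b)_0$, the constant term of $\lambda b$, where $\lambda$ is a row of formal Laurent series with $\lambda^*=\lambda$ and $\lambda_j=O(R^{|j|})$. Series with this growth form a module over $\W$.

Testing with $\psi$ and $i\psi$ gives $(\lambda\rho_z\psi)_0=0$ for all $\psi\in(\W^+)^n$. Thus $\mu:=\lambda\rho_z$ has only positive powers. By \eqref{frame}, $\lambda=\mu C$. The Laurent coefficients of $C$ are $O(r_0^{|j|})$, and $Rr_0<1$. So for $j\ge0$,
\[
|\lambda_{-j}|\le\sum_{m>0}|\mu_m|\,|C_{-j-m}|\le\mathrm{const}\sum_{m>0}R^mr_0^{m+j}=O(r_0^j).
\]
Since $\lambda^*=\lambda$, the series $\lambda$ is a real-analytic map $\partial E\to\R^d$. Now (H2) gives $\lambda=0$.
\end{proof}

\section{Proof of the Main Theorem}

We keep the notation of Section 4.

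\smallskip

\noindent{\bf Step 1.} {\it Construction of $\widetilde A$.}

Near $x(T)$ define
\[
\Phi_k(a,G):=\big(\rho[a],\ \Pi(h[a]\,\Lambda_k(G))\big).
\]
These maps are real-analytic. The set $\{G_t:t\in T\}$ is a compact subset of $\U$. So, by Proposition \ref{faber} and Cauchy's estimates, $\Phi_k\to\Phi$ uniformly near $x(T)$, together with the derivatives of each order.

By Proposition \ref{onto}, Lemma \ref{ift} applies. For large $k$ it gives a real-analytic map $t\mapsto(\widetilde A_t,\widetilde G_t)\in\mathcal X$, as close to $x$ in $\mathcal C^l$ as we wish, such that
\begin{equation}\label{solution}
\rho[\widetilde A_t]=0,\qquad F_t:=h[\widetilde A_t]\,\Lambda_k(\widetilde G_t)\in\W^+\qquad(t\in T).
\end{equation}
Since $R>1$, the map $\widetilde A(\zeta,t):=\widetilde A_t(\zeta)$ is real-analytic on $\overline E\times T$, and (i) holds for large $k$. The discs are then non-constant, and they are attached to $\Gamma$ by \eqref{solution}.

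\smallskip

\noindent{\bf Step 2.} {\it The polynomial $f:=h^k$ satisfies {\rm(ii)} and {\rm(iii)}.}

Let $q_t$ be the polynomial associated with $\widetilde G_t$ by Proposition \ref{faber}. By \eqref{solution}, on $\partial E$ we have
\begin{equation}\label{factor}
f\circ\widetilde A_t=h[\widetilde A_t]^k\,q_t\,\Lambda_k(\widetilde G_t)^k=q_tF_t^k .
\end{equation}
The right-hand side is holomorphic on $\{|\zeta|<R\}$. This proves (ii).

Let $V$ be a neighborhood of $X$ in $\Gamma$ on which $\db w\neq0$. It contains $X(\widetilde A)$ for large $k$. On $V$ we have $\db h=\epsilon\db w\neq0$, so the zero set of $h$ is nowhere dense in $V$. As $\db f=kh^{k-1}\db h$, (iii) follows. For $\Gamma=\C$ we have $w=\overline z$, and we may take $V=\C$. \hfill$\square$

\section{Proofs of the corollaries and concluding remarks}

\begin{proof}[Proof of Corollary \ref{plane}]
1) Replace $A_t(\zeta)$ by $A_t(s\zeta)$ with $s<1$ close to $1$. Truncate the Taylor series in $\zeta$ and approximate its coefficients by polynomials in $t$. This gives a real-analytic family close to $A$, to which we apply the Main Theorem with $\Gamma=\C$. By compactness, families which are $\mathcal C^1$-close to $A$ consist of embeddings.

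2) Apply the Main Theorem to $A_t(\zeta):=e^{i(t+\zeta)}$, $t\in\R/2\pi\Z$. Put $\beta:=-i\log(\widetilde A/A)$. The required function is $z\mapsto f(e^{iz})$.

3) Apply the Main Theorem to $A_t(\zeta):=e^{it}(2+\zeta)$ with $l=2$ and $\delta$ small. The domains $D_t:=\widetilde A_t(E)$ are strictly convex, and $\overline D_0\cap\overline D_\pi=\varnothing$. It remains to check regularity.

Write $\widetilde A_t(e^{i\varphi})=me^{i\omega}$ with $m>0$. For the family $A$ we have $m=|2+e^{i\varphi}|$ and $\omega=t+\arg(2+e^{i\varphi})$. So, for small $\delta$, $(\varphi,\omega)$ are coordinates on the torus $\partial E\times T$. For each fixed $\omega$, the function $\varphi\mapsto m$ has exactly two critical points, a non-degenerate maximum and a non-degenerate minimum. These points form the critical set of $\widetilde A|_{\partial E\times T}$. It consists of two smooth closed curves, which are mapped onto the two boundary curves of the annulus $X(\widetilde A)$.
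\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
Let $\rho$ be the signed distance to $\partial D$, negative in $D$. If $n$ is even, the field
\[
(-\rho_{z_2},\rho_{z_1},\dots,-\rho_{z_n},\rho_{z_{n-1}})
\]
gives (H1). If $X(A)\ne\partial D$, then $X(A)$ lies in a contractible subset of $\partial D$, over which $\HH$ is trivial. So (H1) holds again.

To check (H2), assume that $0\in D$. By convexity, $g:=\rho_z(A_t)A_t$ has positive real part on $\partial E$. Choose $v$ holomorphic near $\overline E$ with $\operatorname{Im}v=-\arg g$ on $\partial E$. If $\lambda$ is as in (H2), then $\lambda ge^v$ is real on $\partial E$ and extends holomorphically to $E$ with value $0$ at the origin. Hence it vanishes, and $\lambda=0$.
\end{proof}

Formula \eqref{factor} describes the zeros of the extensions of $f$. The $k$ zeros of $q_t$ stay inside the disc for all $t$. Those of $F_t$, each counted $k$ times, enter and leave through the boundary when it crosses a zero of $h$. We have not tried to identify the step of \cite{a1} which fails for these families.

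The Main Theorem has two limitations. First, (H1) fails when $n\geq3$ is odd and $X(A)$ is the whole unit sphere of $\C^n$, and we have not settled this case. Second, the construction bends the discs. It therefore gives no counterexample to statements about straight lines, such as the conjecture of Globevnik and Stout \cite{gs} on the lines tangent to a convex hypersurface.

\end{document}
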